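\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde{O}}

\title{Limited Independence Suffices:\\ Short Proofs for $\ell_p$ Sampling and the Forget Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Nguyen, Swartworth, and Woodruff constructed an $\ell_p$ sampler for insertion-only streams with $\tO(\log n)$ bits for $p\in(0,2)$ and $\tO(\log^2 n)$ bits for $p=2$. They used it to estimate $F_p$ in nearly optimal space when the stream may forget coordinates. We give short proofs of both results.

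Our sampler calls a standard heavy-hitter algorithm as a black box and applies one smooth acceptance test to its answer. Limited independence is enough for this test, so no pseudorandom generator is needed. For $p<2$ and failure probability $\delta$, the space is $O(\log n\log^2(1/\delta))$ bits. Our $F_p$ estimator needs no sampler at all. It is a telescoping sum analyzed by one second-moment bound, and the same argument covers every $p>0$.
\end{abstract}

\section{Introduction}

An insertion-only stream describes a vector $f\in\mathbb{Z}_{\ge0}^n$ by a list of increments. A streaming algorithm reads the list once and must answer questions about $f$ in very little memory. We consider two such questions, both concerning the moment $F_p(f)=\sum_i f_i^p$.

\paragraph{$\ell_p$ Sampling.}
The task is to output the index $j$ with probability $f_j^p/F_p(f)$. For $p<2$, Jayaram and Woodruff~\cite{JW21} do this with $\tO(\log^2 n)$ bits, even in the presence of decrements. Lin, Nguyen, Swartworth, and Woodruff~\cite{LNSW25} saved a factor of $\log n$ in insertion-only streams. The hard part of their proof is storing the randomness. They rebuild the BPTree heavy-hitter algorithm~\cite{BCI17} out of adaptive sparse recovery~\cite{IPW11}, so that it becomes a linear sketch along each execution path. They then apply a pseudorandom generator to every path.

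\paragraph{Forget Model.}
In the model of Pavan, Chakraborty, Vinodchandran, and Meel~\cite{PCVM24}, an update may also reset a coordinate to zero. Write $g$ for the final vector and $f$ for the vector obtained by ignoring the resets. The \emph{$\alpha$-RFDS} promise is that $F_p(g)\ge(1-\alpha)F_p(f)$, and the task is to estimate $F_p(g)$. The algorithm of~\cite{LNSW25} combines their sampler with Taylor-series estimators for powers and reciprocals, a $p$-stable estimator, random thresholds, and subsampling.

\begin{quote}
\emph{Question: Can both results be obtained from an unmodified heavy-hitter algorithm and ordinary $k$-wise independent hashing?}
\end{quote}

\subsection{Our Contributions}

We show that they can. We reprove the two headline upper bounds of~\cite{LNSW25}: the sampler of their first theorem, and their main result for $F_p$ estimation with forgets. No lemma of that paper is used. The only streaming results we cite are the three older ones in Section~\ref{sec:prelim}.

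\paragraph{$\ell_p$ Sampling for $p\in(0,2]$.}

\begin{theorem}[$\ell_p$ sampler]\label{thm:sampler}
Fix $p\in(0,2]$ and $c>0$, and let $n^{-c}\le\delta\le1/2$. There is a one-pass algorithm for insertion-only streams whose output $i$ satisfies
\[
\Pr[i=j]\ \ge\ (1-\delta)\,\frac{f_j^p}{F_p(f)}\qquad\text{for every } j\in[n].
\]
Including all random seeds, it uses $O(\log n\log^2\frac1\delta)$ bits if $p<2$, and $O(\log^2 n\log\frac1\delta\log\frac{\log n}{\delta})$ bits if $p=2$.
\end{theorem}

This gives the guarantee in the form used in~\cite{LNSW25}. In the analysis, declare an output $j$ successful with probability $(1-\delta)f_j^p/(F_p(f)\Pr[i=j])$. Success then has probability $1-\delta$, and conditioned on it the output has exactly the target distribution. For $\delta<n^{-c}$, run the algorithm with $n^{-c}$ in place of $\delta$. Every output probability is then within $n^{-c}$ of its target, with no conditioning.

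The bounds in~\cite{LNSW25} are written $\tO(\log n\log\frac1\delta)$ and $\tO(\log^2 n\log\frac1\delta)$, and that notation absorbs further factors of $\log\frac1\delta$. Indeed, the proof in their Section~3.1 runs order $\log\log n+\log\frac1\delta$ trials, each of $\tO(\log n\log\frac1\delta)$ bits. Theorem~\ref{thm:sampler} has the same quadratic dependence, so it proves their theorem with $\tO$ read as in their proof. We do not prove a bound linear in $\log\frac1\delta$, which their remark about $\delta=1/\poly(n)$ would require. If $\tO$ may hide only powers of $\log\log n$, we obtain the stated bound for $\log\frac1\delta\le\poly(\log\log n)$.

\paragraph{$F_p$ Estimation with Forgets.}

\begin{theorem}[$F_p$ estimation with forgets]\label{thm:forget}
Fix $p>0$, let $0<\eps\le1/2$ and $0\le\alpha<1$, and put
\[
\Gamma=\begin{cases}
(1-\alpha)^{-1}, & p<2,\\
(1-\alpha)^{-1}\log n, & p=2,\\
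(1-\alpha)^{-2/p}\,n^{1-2/p}, & p>2.
\end{cases}
\]
In the $\alpha$-RFDS model, a one-pass algorithm returns $(1\pm\eps)F_p(g)$ with probability at least $0.99$, using
\[
O\Big(\frac{\Gamma\log n}{\eps^2}\cdot\log^2\frac1\eps\cdot\log\frac{\log n}{\eps}\Big)=\tO\Big(\frac{\Gamma\log n}{\eps^2}\Big)\ \text{bits.}
\]
\end{theorem}

This is the full statement of~\cite{LNSW25} for $p\le2$. For $p>2$ it has $\log n$ where their statement has $\log^2 n$. We do not revisit their continuous sampler, their other update models, or their lower bounds.

\subsection{Our Techniques}

Both algorithms multiply $f_i$ by a random weight $W_i$ with $\Pr[W_i>x]\approx x^{-p}$. The chance that $W_if_i$ lands in a given range of large values is then proportional to $f_i^p$.

\paragraph{$\ell_p$ Sampling.}
Let $z$ be the rescaled vector. A trial asks the heavy-hitter algorithm for a candidate $v$ and tests whether $z$ is close to the basis vector $e_v$. If $z$ really is close to $e_v$, then $v$ is heavy and is almost surely the candidate. The heavy-hitter algorithm therefore drops out of the analysis, and only the test has to behave well under limited independence. We choose a test whose acceptance probability has a Fourier transform of bounded support. A Taylor expansion then shows that $O(\log\frac1\eta)$-wise independence fools it to within $\eta$.

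\paragraph{$F_p$ Estimation with Forgets.}
For a ramp function $\psi$ and a scale $T$, the sum $\sum_j\psi(W_jg_j/T)$ has mean proportional to $F_p(g)$. No sampling probability has to be inverted. We approximate this sum by keeping one exact counter in each of $B$ buckets. Since $\psi$ is Lipschitz, the mean squared error is proportional to $1/B$. Cost and error thus trade off evenly, and a telescoping sum over $B$ gives the $\eps^{-2}$ dependence.

\subsection{Related Work}

The closest work is~\cite{LNSW25}, whose August 2025 version we refer to throughout. We know of no other proof of either theorem. From it we take the use of BPTree inside a sampler, the idea of attaching exact counters to heavy hitters of the rescaled vector, and the use of geometrically spaced accuracy levels.

Streaming $\ell_p$ samplers begin with Monemizadeh and Woodruff~\cite{MW10}. Our weights, and the pattern of scaling, testing, and repeating, come from Andoni, Krauthgamer, and Onak~\cite{AKO11} and Jowhari, Sa\u{g}lam, and Tardos~\cite{JST11}. Duplicating coordinates so that a test cannot tell which index was chosen is due to~\cite{JW21}. Later turnstile samplers improve the update time~\cite{SWZ25,WZ26}, which we do not try to optimize. Pettie and Wang~\cite{PW25} sample with $O(\log n)$ bits for $p\le1$, given a random oracle.

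Fooling smooth functions of a sketch by limited independence goes back to Kane, Nelson, and Woodruff~\cite{KNW10}. Our Lemma~\ref{lem:fool} is a variant of Lemma~4.1 of Gopalan, Kane, and Meka~\cite{GKM18}, and we include a short proof. Counting an item exactly once it is selected is the sample-and-hold idea~\cite{GM98,EV02}. The telescoping sum is the multilevel Monte Carlo method~\cite{Hei01,Gil08}. Cohen, Gribelyuk, Nelson, and Stemmer~\cite{CGNS26} study resets against adaptive adversaries for $p\le1$. Our streams are fixed in advance.

\subsection{Road Map}

Section~\ref{sec:prelim} states the cited tools and defines the weights. Sections~\ref{sec:sampler} and~\ref{sec:forget} prove Theorems~\ref{thm:sampler} and~\ref{thm:forget}, and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Streaming Model.}
The stream has length $m\le\poly(n)$, we assume $f\ne0$, and $n$ is sufficiently large. Constants may depend on $p$, on $c$, and on the exponent in $\poly(n)$. A $k$-wise independent hash function on $O(\log n)$-bit strings takes $O(k\log n)$ bits to store. We write $x_{-j}$ for $x$ with coordinate $j$ set to zero. The next three lemmas concern insertion-only streams of length and dimension $\poly(n)$.

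\paragraph{Heavy Hitters.}
We need BPTree only for a single, very heavy item. We call this special case a \emph{finder}.

\begin{lemma}[BPTree, \cite{BCI17}]\label{lem:finder}
There is an absolute constant $K>1$ such that, for every $0<\eta\le1/2$, an algorithm with $O(\log n\log\frac1\eta)$ bits returns an index when queried and has the following guarantee. If, at a time fixed in advance, the frequency vector $x\neq0$ satisfies $x_j\ge K\norm{x_{-j}}_2$, then the answer is $j$ with probability at least $1-\eta$.
\end{lemma}

\begin{lemma}[\cite{BCI17}, Theorem 1]\label{lem:sup}
Let $x(t)$ be the frequency vector at time $t$, let $x$ be its final value, and let $\sigma$ be a vector of $4$-wise independent uniform signs. Then $\E\max_t|\ip{\sigma,x(t)}|\le23\norm{x}_2$.
\end{lemma}

\paragraph{Frequency Moments.}

\begin{lemma}[\cite{AMS99,KNW10}]\label{lem:norm}
For $p\in(0,2]$, one can compute $\widehat F\in[F_p,2F_p]$ with probability at least $1-\delta$ using $O(\log n\log\frac1\delta)$ bits.
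\end{lemma}

\paragraph{Random Weights.}
Let $b$ be a sufficiently large multiple of $\log n$, and let $U$ be uniform on $\{2^{-b},2\cdot2^{-b},\dots,1\}$. A \emph{weight} is $W=2^{-b}\lfloor2^bU^{-1/p}\rfloor$. Since $U^{-1/p}-2^{-b}<W\le U^{-1/p}$, with $\zeta=(p+1)2^{-b}$ we have
\begin{equation}\label{eq:tail}
\Pr[W>x]\le x^{-p}\quad(x>0),\qquad\qquad \Pr[W>x]\ge x^{-p}-\zeta\quad(x\ge1).
\end{equation}
To run an algorithm on the vector $(W_if_i)_i$, replace each insertion of $i$ by $2^bW_i\le\poly(n)$ unit insertions. The following bound is the only source of the different behavior for $p<2$, $p=2$, and $p>2$.

\begin{lemma}\label{lem:noise}
Let $x\in\mathbb{R}_{\ge0}^N$, $T>0$, and $A=F_p(x)/T^p$. Then
\[
\Lambda:=\sum_i\E\min\Big(1,\frac{W_i^2x_i^2}{T^2}\Big)\le
\begin{cases}
\frac{2}{2-p}\,A, & p<2,\\[2pt]
\frac1N+2A\ln N, & p=2,\\[2pt]
\frac{p}{p-2}\,N^{1-2/p}A^{2/p}, & p>2.
\end{cases}
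\]
\end{lemma}

\begin{proof}
Put $a_i=(x_i/T)^p$. By~\eqref{eq:tail}, the $i$-th term is at most $\int_0^1\min(1,a_it^{-p/2})\,dt$. For $p<2$, use the second argument of the minimum. For $p=2$, split the integral at $t=N^{-2}$. For $p>2$, the integral over $(0,\infty)$ equals $\frac{p}{p-2}a_i^{2/p}$, and H\"older's inequality bounds the sum.
\end{proof}

\section{$\ell_p$ Sampling for $p\in(0,2]$}\label{sec:sampler}

\subsection{The Algorithm}

Replace each coordinate by $D$ copies, each receiving all of its insertions. Here $D$ is a sufficiently large fixed power of $n$. Call the new vector $\bar f$ and its dimension $N=nD$. It suffices to sample from $\bar f$ and report the original index.

Let $\gamma=1/(K+1)<1/2$. Choose $\lambda\le1$ so that $A\le\lambda$ implies $\Lambda\le\gamma^2/3200$ in Lemma~\ref{lem:noise}. We can take $\lambda=\Theta(1)$ for $p<2$ and $\lambda=\Theta(1/\log n)$ for $p=2$. Let $\eta$ be a small constant times $\delta\lambda$, and let $R=\lceil500\ln\frac1\eta\rceil=O(\log n)$.

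One instance of Lemma~\ref{lem:norm}, with failure probability $\delta/2$, estimates $F_p(\bar f)$ by $\widehat F$. When the stream ends we set $T=(\widehat F/\lambda)^{1/p}$. This instance is independent of everything else. Until the final proof we fix a successful outcome of it, so that
\[
a_v:=(\bar f_v/T)^p\le 1/D,\qquad A:=\sum_va_v\in[\lambda/2,\lambda].
\]

A trial uses weights $W_v$ and sign vectors $\sigma_1,\dots,\sigma_R\in\{\pm1\}^N$ with two properties.
\begin{enumerate}
\item[(a)] The tuples $(W_v,\sigma_{1,v},\dots,\sigma_{R,v})$, $v\in[N]$, are $(20R+1)$-wise independent. Within a tuple, the entries are independent and the signs are uniform.
\item[(b)] Given the weights, $\sigma_1,\dots,\sigma_R$ are a mixture of distributions in which they are independent and each has $4$-wise independent uniform entries.
\end{enumerate}
To arrange this, draw the tuples $(W_v,\rho_{1,v},\dots,\rho_{R,v})$ from one $(20R+1)$-wise independent hash function. Independently draw $R$ vectors $\tau_r$ of $4$-wise independent signs, and set $\sigma_{r,v}=\rho_{r,v}\tau_{r,v}$. Conditioning on $\tau$ gives (a), and conditioning on $(W,\rho)$ gives (b). The seeds take $O(R\log n)$ bits.

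The test in Figure~\ref{fig:trial} uses the kernel
\[
\kappa(y)=\Big(\frac{\sin(4y/\gamma)}{4y/\gamma}\Big)^2\in[0,1],\qquad\kappa(0)=1.
\]
The sampler runs $O(\lambda^{-1}\log\frac1\delta)$ independent trials. It outputs the candidate of the first trial that accepts, or an arbitrary index if none does.

\begin{figure}[ht]
\begin{mdframed}
\textbf{During the stream:} run a finder with error $\eta$ on $(W_u\bar f_u)_u$, using fresh randomness. Maintain the $R$ counters $\sum_u\sigma_{r,u}W_u\bar f_u$.

\smallskip
\textbf{After the stream:} write $z_u=W_u\bar f_u/T$, and let $v$ be the finder's answer.
\begin{enumerate}
\item For each $r\in[R]$, compute $y_r=\ip{\sigma_r,z-e_v}$ from the $r$-th counter.
\item For each $r$, flip an independent coin that shows heads with probability $\kappa(y_r)$.
\item Accept $v$ if at most $R/25$ coins show tails.
\end{enumerate}
\end{mdframed}
\caption{One trial of the sampler.}\label{fig:trial}
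\end{figure}

\subsection{The Acceptance Test}

Let $\Phi(y)$ be the probability of acceptance given $y=(y_1,\dots,y_R)$.

\begin{lemma}\label{lem:test}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item It is even in each argument, and $|\Phi(y)-\Phi(y')|\le\frac8\gamma\norm{y-y'}_1$.
\item $\Phi(y)=\int e^{\ii\ip{\theta,y}}\,d\pi(\theta)$ for a signed measure $\pi$ on $[-\frac8\gamma,\frac8\gamma]^R$ of total variation at most $3^R$.
\item Let $y_r=\ip{\sigma_r,x}$, where $x$ is fixed and the $\sigma_r$ are independent vectors of $4$-wise independent uniform signs. If $\norm{x}_2>\gamma$, then $\E\Phi(y)\le\eta$. If $\norm{x}_2\le\gamma/20$, then $\E\Phi(y)\ge2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $\kappa$ is the characteristic function of a sum of two independent uniform variables on $[-4/\gamma,4/\gamma]$. In particular, it is even and $(8/\gamma)$-Lipschitz, and coupling the coins gives (1). For (2), write
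\[
\Phi(y)=\sum_{|S|\le R/25}\ \prod_{r\in S}(1-\kappa(y_r))\prod_{r\notin S}\kappa(y_r).
\]
The term for $S$ is the Fourier transform of a measure on the stated cube with total variation at most $2^{|S|}$, and $\sum_S2^{|S|}\le3^R$.

For (3), we have $\E y_r^2=\norm{x}_2^2$ and $\E y_r^4\le3\norm{x}_2^4$. If $\norm{x}_2>\gamma$, the Paley--Zygmund inequality gives $y_r^2\ge\gamma^2/2$ with probability at least $1/12$, and then $\kappa(y_r)\le1/8$. So the coins show tails independently, each with probability at least $7/96$. By Hoeffding's inequality, acceptance has probability at most $e^{-2R(7/96-1/25)^2}\le\eta$. If $\norm{x}_2\le\gamma/20$, use $1-\kappa(y)\le\frac13(4y/\gamma)^2$. Each coin shows tails with probability at most $1/75$, and Markov's inequality applies.
\end{proof}

\subsection{Limited Independence}

\begin{lemma}\label{lem:fool}
Let $d$ be a positive even integer. Let $X_1,\dots,X_N$ be $2d$-wise independent symmetric real random variables with $\sum_u\E\min(1,X_u^2)\le V$. Then $\E\exp(\ii\sum_uX_u)$ is within $12\cdot2^{-d}e^{54V}$ of its value under full independence.
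\end{lemma}

\begin{proof}
Put $Z=\sum_uX_u\one[|X_u|\le1]$, $Q=\sum_u\one[|X_u|>1]$, and $\xi_u=(e^{\ii X_u}-1)\one[|X_u|>1]$. Then
\[
e^{\ii\sum_uX_u}=e^{\ii Z}\cdot\prod_u(1+\xi_u),
\]
and every factor has modulus $1$. Approximate the two parts by
\[
S_1=\sum_{t<d}\frac{(\ii Z)^t}{t!}\qquad\text{and}\qquad S_2=\sum_{|S|<d}\ \prod_{u\in S}\xi_u.
\]
The first error is at most $E_1=Z^d/d!$. For the second, group the omitted sets by their $d$ smallest elements:
\[
\Big|\prod_u(1+\xi_u)-S_2\Big|=\Big|\sum_{|S|=d}\ \prod_{u\in S}\xi_u\prod_{u>\max S}(1+\xi_u)\Big|\le2^d\binom Qd\le E_2:=\frac{(2Q)^d}{d!}.
\]
Hence $|e^{\ii\sum_uX_u}-S_1S_2|\le E_1+E_2+E_1E_2$. Both $S_1S_2$ and this error bound are sums of functions of at most $2d$ variables, so their expectations are the same as under full independence. It remains to bound the expected error in that case.

Since $t^d/d!\le2^{-d}e^{2t}$ for $t\ge0$, the error is at most $3\cdot2^{-d}(e^{2Z+4Q}+e^{-2Z+4Q})$. We have $\cosh2x\le1+3x^2$ for $|x|\le1$, and $e^4\le55$. Symmetry and independence therefore give
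\[
\E e^{\pm2Z+4Q}\le\prod_u\big(1+54\,\E\min(1,X_u^2)\big)\le e^{54V}.
\]
So both expectations in the statement are within $6\cdot2^{-d}e^{54V}$ of $\E S_1S_2$.
\end{proof}

For every $v$, let $P_v=\Phi\big((\ip{\sigma_r,z-e_v})_r\big)$ be the probability that the test would accept $v$. Let $z^*,\sigma^*$ be fully independent versions of $z,\sigma$, and define
\[
\varphi(x)=\E\,\Phi\big((x-1+\ip{\sigma_r^*,z^*})_r\big).
\]
This function does not depend on any index $v$. Because $\Phi$ is even in each argument and the signs are symmetric, $\varphi(x)$ is unchanged if the term $x-1$ is given an arbitrary sign in each row $r$.

\begin{lemma}\label{lem:blind}
For every $v$, we have $|\E[P_v\mid W_v]-\varphi(z_v)|\le2\eta$.
\end{lemma}

\begin{proof}
Condition on the tuple of $v$. By (a), the other tuples remain $20R$-wise independent. For $\theta$ in the support of $\pi$, the phase $\ip{\theta,y}$ is a constant plus $\sum_{u\ne v}X_u$, where $X_u=z_u\sum_r\theta_r\sigma_{r,u}$. These variables are symmetric. By Jensen's inequality over the signs,
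\[
\sum_{u\ne v}\E\min(1,X_u^2)\le\sum_u\E\min(1,\norm{\theta}_2^2z_u^2)\le\frac{64R}{\gamma^2}\,\Lambda\le\frac R{50}.
\]
Apply Lemma~\ref{lem:fool} with $d=10R$ and integrate against $\pi$. Making the other tuples fully independent changes the expectation of $P_v$ by at most $3^R\cdot12\cdot2^{-10R}e^{54R/50}\le2^{-R}\le\eta$.

The resulting expression differs from $\varphi(z_v)$ only in that the terms $\sigma^*_{r,v}z_v^*$ are missing. By Lemma~\ref{lem:test}(1) and~\eqref{eq:tail}, adding them changes it by at most
\[
8Rt/\gamma+\Pr[z_v^*>t]\le8Rt/\gamma+t^{-p}/D
\]
for any $t>0$. Take $t=\gamma\eta/(16R)$. Since $D$ is a sufficiently large power of $n$, the bound is at most $\eta$.
\end{proof}

\subsection{The Output Distribution}

Let $q_v$ be the probability that one trial accepts $v$, and put $I=\int_{1/2}^{3/2}\varphi(x)\,p\,x^{-p-1}\,dx$.

\begin{lemma}\label{lem:trial}
We have $I=\Omega(1)$, $\ q_v\ge a_v(I-13\eta)$ for every $v$, and $\sum_vq_v\le A(I+9\eta)+\eta$.
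\end{lemma}

\begin{proof}
Since $\E\min(1,\norm{z^*}_2^2)\le\Lambda\le\gamma^2/3200$, Markov's inequality gives $\norm{z^*}_2\le\gamma/40$ with probability at least $1/2$. On this event, and for $|x-1|\le\gamma/40$, the vector $(x-1,z^*)$ has norm at most $\gamma/20$. Lemma~\ref{lem:test}(3) gives $\varphi(x)\ge1/3$ for such $x$, so $I=\Omega(1)$.

Let $\omega_v$ be the indicator of $1/2<z_v\le3/2$. By~\eqref{eq:tail}, $\E\omega_v\le4a_v$, and $\Pr[z_v>x]=a_vx^{-p}\pm\zeta$ for $x\ge1/2$. The function $\varphi$ is $O(R)$-Lipschitz, so integration by parts gives $\E[\omega_v\varphi(z_v)]=a_vI\pm O(R\zeta)$. If $\bar f_v\ge1$, then $a_v\ge1/\poly(n)$, and this error is at most $\eta a_v$ for large enough $b$. If $\bar f_v=0$, both sides vanish. Lemma~\ref{lem:blind} now yields
\begin{equation}\label{eq:ideal}
\E[\omega_vP_v]=a_v(I\pm9\eta).
\end{equation}

Let $C_v$ indicate that the finder answers $v$, so that $q_v=\E[C_vP_v]$. Condition on all the weights. Then $C_v$ and $P_v$ are independent, and there are two cases.
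\begin{itemize}
\item If $\norm{z-e_v}_2\le\gamma$, then $z_v\ge1-\gamma=K\gamma\ge K\norm{z_{-v}}_2$. Hence $\E[1-C_v\mid W]\le\eta$.
\item If $\norm{z-e_v}_2>\gamma$, then $\E[P_v\mid W]\le\eta$ by (b) and Lemma~\ref{lem:test}(3).
\end{itemize}
In either case $\E[(1-C_v)P_v\mid W]\le\eta$. Therefore
\[
q_v\ge\E[\omega_vP_v]-\eta\,\E\omega_v\ge a_v(I-13\eta).
\]
If $\omega_v=0$, we are in the second case, because $\gamma<1/2$. Since $\sum_vC_v=1$, it follows that $\sum_v\E[(1-\omega_v)C_vP_v]\le\eta$. Together with~\eqref{eq:ideal}, this gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $s=\sum_vq_v$. By Lemma~\ref{lem:trial} and the choice of $\eta$, we have $s=\Omega(\lambda)$ and
\[
\frac{q_v}{s}\ge\big(1-O(\eta/\lambda)\big)\frac{a_v}{A}\ge\Big(1-\frac\delta4\Big)\frac{\bar f_v^{\,p}}{F_p(\bar f)}.
\]
With $L=O(\lambda^{-1}\log\frac1\delta)$ trials, $(1-s)^L\le\delta/4$. The first accepted candidate is $v$ with probability $(q_v/s)(1-(1-s)^L)$. Sum over the $D$ copies of $j$, and account for the probability $\delta/2$ that $\widehat F$ is wrong. The output is $j$ with probability at least
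\[
(1-\delta/2)(1-\delta/4)^2\,\frac{f_j^p}{F_p(f)}\ge(1-\delta)\frac{f_j^p}{F_p(f)}.
\]

The counters are $O(\log n)$-bit multiples of $2^{-b}$. Computing each coin's bias to within $\eta/R$ changes $\Phi$ by at most $\eta$, which affects only the constants in Lemma~\ref{lem:trial}. A trial thus takes $O(\log n\log\frac1\eta)$ bits, and the total is $O(\lambda^{-1}\log n\log\frac1\delta\log\frac1{\lambda\delta})$.
\end{proof}

\section{$F_p$ Estimation with Forgets}\label{sec:forget}

\subsection{Holding One Heavy Hitter}

Consider a stream with forgets. Let $y$ be its final vector, and let $x$ be the vector obtained by ignoring the forgets.

\begin{lemma}\label{lem:hold}
For $0<\eta\le1/2$, an algorithm with $O(\log n\log\frac{\log n}{\eta})$ bits returns a vector $\hat y$ with at most one nonzero entry, such that $0\le\hat y\le y$ always. For each fixed $j$, with probability at least $1-\eta$,
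\[
y_j-\hat y_j\le C\norm{x_{-j}}_2,\qquad\text{where } C=2K+300.
\]
\end{lemma}

\begin{proof}
Ignoring forgets, run a finder with error $\eta/\Theta(\log n)$. Independently maintain $H(t)$, the median of $|\ip{\sigma_r,x(t)}|$ over an odd number $\Theta(\log\frac1\eta)$ of independent vectors of $4$-wise independent signs. The integer $H(t)$ starts at $0$ and moves by at most $1$ per insertion.

The algorithm holds one index and one counter. Whenever $H$ first reaches a value $1,2,4,\dots$, it queries the finder. If the answer is not the held index, it holds the answer instead and sets the counter to zero. It increments the counter on every insertion of the held index, including an insertion that has just triggered a query. It sets the counter to zero when that index is forgotten. The final index and counter define $\hat y$, and clearly $0\le\hat y\le y$.

Fix $j$ and put $\nu=\norm{x_{-j}}_2$. Apply Lemma~\ref{lem:sup} to the stream without $j$. By Markov's inequality, each row satisfies $\max_t|\ip{\sigma_r,x_{-j}(t)}|\le100\nu$ with probability at least $0.77$. Hence, with probability at least $1-\eta/2$,
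\[
|H(t)-x_j(t)|\le100\nu\qquad\text{for all }t.
\]
Fix signs for which this holds. The $O(\log n)$ query times are now fixed as well.

Let $\tau$ be the least power of two that is at least $\max(1,(K+100)\nu)$. At every query with $H(t)\ge\tau$, we have $x_j(t)>0$ and $x_j(t)\ge K\nu\ge K\norm{x_{-j}(t)}_2$. With probability at least $1-\eta/2$, all these queries return $j$. Then $j$ is held from the moment $H$ reaches $\tau$, and the counter can miss only earlier insertions of $j$. Their number is at most $\tau-1+100\nu\le C\nu$. The same bound applies to all insertions of $j$ if $H$ never reaches $\tau$.
\end{proof}

\subsection{One Level of Accuracy}

For now, fix a scale $T$ with
\[
\mu:=F_p(g)/T^p\le1.
\]
The $\alpha$-RFDS promise gives $F_p(f)/T^p\le1/(1-\alpha)$. By Lemma~\ref{lem:noise}, there is a power of two $B=\Theta(\Gamma)$, independent of $T$, such that
\[
\sum_i\E m_i\le B,\qquad\text{where } m_i=\min(1,W_i^2f_i^2/T^2).
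\]
If $B/\eps^2\ge n$, we store $g$ exactly, which is within the space bound of Theorem~\ref{thm:forget}. So assume otherwise. Let $J$ be an integer such that $2^J$ is a sufficiently large constant times $\eps^{-2}$, up to a factor of two.

Draw $3$-wise independent weights $W_1,\dots,W_n$. For $0\le\ell\le J$, a \emph{level-$\ell$ sketch} hashes $[n]$ pairwise independently into $2^\ell B$ buckets. In each bucket it runs Lemma~\ref{lem:hold}, with $\eta=2^{-J}$, on the weighted stream. It produces estimates $0\le\hat y_j\le W_jg_j$. Define
\[
\psi(x)=\min(1,\max(0,x-1)),\qquad c_p=\int_1^2x^{-p}\,dx,
\]
\[
Y=\frac1{c_p}\sum_j\psi\Big(\frac{W_jg_j}{T}\Big),\qquad Y_\ell=\frac1{c_p}\sum_j\psi\Big(\frac{\hat y_j}{T}\Big).
\]
The sketch does not depend on $T$, so $Y_\ell$ can be evaluated at any scale after the stream.

\begin{lemma}\label{lem:level}
We have $|\E Y-\mu|\le n\zeta/c_p$, $\ \E Y^2=O(\mu)$, and $\E(Y-Y_\ell)^2=O(2^{-\ell}\mu)$.
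\end{lemma}

\begin{proof}
Since $g_j\le T$, the tail bounds~\eqref{eq:tail} give
\[
\E\psi(W_jg_j/T)=\int_1^2\Pr[W_jg_j>xT]\,dx=c_p(g_j/T)^p\pm\zeta.
\]
This proves the first claim. Let $\chi_j=\one[W_jg_j>T]$ and $S=\sum_j\chi_j$. Then $\E S\le\mu$, and pairwise independence gives $\E S^2\le\mu+\mu^2\le2\mu$. The second claim follows from $0\le c_pY\le S$.

For the third, let $\Delta_j=\psi(W_jg_j/T)-\psi(\hat y_j/T)\in[0,\chi_j]$. Let $\nu_j$ be the Euclidean norm of the values $W_if_i$ over the other indices $i$ in the bucket of $j$. Because $\psi$ is $1$-Lipschitz, Lemma~\ref{lem:hold} gives $\Delta_j\le\min(1,C\nu_j/T)$ except with probability $\eta$. Also, $\min(1,\nu_j^2/T^2)$ is at most the sum of $m_i$ over those indices. Averaging over the buckets and the counters,
\[
\E[\Delta_j^2\mid W]\le\chi_j\Big(\eta+\frac{C^2}{2^\ell B}\sum_{i\ne j}m_i\Big).
\]
By Cauchy--Schwarz, $(\sum_j\Delta_j)^2\le S\sum_j\Delta_j^2$. For $i\ne j$, the bound $S\le2+\sum_{k\ne i,j}\chi_k$ and $3$-wise independence give $\E[S\chi_jm_i]\le3\,\E\chi_j\,\E m_i$. Therefore
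\[
c_p^2\,\E(Y-Y_\ell)^2\le\eta\,\E S^2+\frac{3C^2}{2^\ell B}\,\E S\sum_i\E m_i\le2\eta\mu+3C^22^{-\ell}\mu=O(2^{-\ell}\mu).\qedhere
\]
\end{proof}

\subsection{Combining the Levels}

Set $Y_{-1}=0$. The algorithm is given in Figure~\ref{fig:forget}.

\begin{figure}[ht]
\begin{mdframed}
\textbf{During the stream:} for each $\ell=0,\dots,J$, run $(J+1)2^{J-\ell}$ independent copies of the following. Draw weights, and use these same weights for a level-$\ell$ sketch and, if $\ell>0$, a level-$(\ell-1)$ sketch.

\smallskip
\textbf{After the stream:} let $T^p$ range over the powers of two in $[1,2nm^p]$. For each $T$, compute
\[
\hat\mu(T)=\sum_{\ell=0}^J\big(\text{average of }Y_\ell-Y_{\ell-1}\text{ over the copies for }\ell\big).
\]

\textbf{Output:} $T^p\hat\mu(T)$ for the largest $T$ with $\hat\mu(T)\ge1/4$, or $0$ if there is none.
\end{mdframed}
\caption{Estimating $F_p$ with forgets.}\label{fig:forget}
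\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:forget}]
Fix a scale with $\mu=\mu(T)\le1$. Since $\mu\ge1/\poly(n)$ at every scale considered, we can choose $b$ so that $n\zeta/c_p\le2^{-J}\mu$.

The expectations telescope, so $\E\hat\mu=\E Y_J$. By Lemma~\ref{lem:level}, the squared bias is $O(2^{-J}\mu)$. The same lemma and the triangle inequality give $\E(Y_\ell-Y_{\ell-1})^2=O(2^{-\ell}\mu)$ for every $\ell$. Thus
\[
\E(\hat\mu-\mu)^2\le O(2^{-J}\mu)+\sum_{\ell=0}^J\frac{O(2^{-\ell}\mu)}{(J+1)2^{J-\ell}}=O(2^{-J}\mu)\le\frac{\eps^2\mu}{12800},
\]
by the choice of $J$. Markov's inequality gives $\Pr[|\hat\mu-\mu|>\eps/8]\le\mu/200$. The values $\mu(T)\le1$ form a geometric sequence with sum at most $2$. So, with probability at least $0.99$, we have $|\hat\mu(T)-\mu(T)|\le\eps/8$ at all these scales at once.

One of the scales has $\mu\in(1/2,1]$, and there $\hat\mu\ge1/4$. The selected scale is at least as large, so it also has $\mu\le1$. It therefore has $\mu\ge1/4-\eps/8\ge1/8$, and hence $|\hat\mu-\mu|\le\eps\mu$. Multiplying by $T^p$ shows that the output is $(1\pm\eps)F_p(g)$.

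The total number of buckets is at most
\[
\sum_{\ell=0}^J(J+1)2^{J-\ell}\cdot2\cdot2^\ell B=O\Big(\frac{\Gamma}{\eps^2}\log^2\frac1\eps\Big).
\]
Each takes $O(\log n\log\frac{\log n}{\eps})$ bits by Lemma~\ref{lem:hold}. Each copy needs only $O(\log n)$ further bits for its weights and bucket hash functions.
\end{proof}

\end{document}
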